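\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{stmaryrd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\IA}{\operatorname{IA}}
\newcommand{\IO}{\operatorname{IO}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}

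\begin{document}

\title{On Groups of Automorphisms of Free Pro-$p$ Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a free pro-$p$ group of finite rank $n \geq 2$. We show that $\Out(F) \rightarrow \GL_n(\Zp)$ does not split over any open subgroup of $\SL_n(\Zp)$, although virtual splittings exist for every nilpotent quotient of $F$. For $n=2$ we show that $\Out(F)$ has an open subgroup all of whose non-trivial closed subgroups map onto $\Zp$, and, when $p \geq 5$, that almost every element of the kernel of $\Out(F) \rightarrow \GL_2(\Zp)$ has procyclic centraliser in that kernel. These results are partial progress on the question of whether $\Aut(F)$ has finite virtual cohomological dimension, which we do not settle.
\end{abstract}

\maketitle

\section*{Introduction}

A profinite group is said to have finite virtual cohomological dimension if one of its open subgroups has finite cohomological dimension. If $F$ is a free pro-$p$ group of finite rank $n \geq 2$, then $\Aut(F)$ is a profinite group with a torsion-free open pro-$p$ subgroup. Its study was begun by Lubotzky \cite{Lub}, and whether its virtual cohomological dimension is finite is one of the open questions recorded in \cite{RZ}.

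For an abstract free group much is known. The outer automorphism group has virtual cohomological dimension $2n-3$, by Culler and Vogtmann \cite{CV}, and higher rank lattices have finite image in it, by Bridson and Wade \cite{BW}. The geometric methods behind these theorems are not available for $F$, and $\Aut(F)$ is far larger than its abstract counterpart: Roman'kov \cite{Rom} showed that it is not finitely generated. See \cite{Koch} and \cite{BELRVW} for recent work on it.

Two quotients suggest where subgroups of large dimension might be found. The first is $\GL_n(\Zp)$, of dimension $n^2$. The second, for $n=2$, is the action on $F'/F''$, which maps the kernel $\IO(F)$ of $\Out(F) \rightarrow \GL_2(\Zp)$ onto an abelian pro-$p$ group of infinite rank. If subgroups of arbitrarily large rank in this group could be lifted, the question would have a negative answer.

We solve the lifting problem for the first quotient: for all $n \geq 2$ and all $p$, no open subgroup of $\SL_n(\Zp)$ lifts to $\Out(F)$. When $n=2$ more is true. Like the virtually free group $\GL_2(\mathbb{Z})$, the group $\Out(F)$ is virtually locally indicable, and so all its $p$-adic analytic subgroups are virtually soluble. For the second quotient we show, for $p \geq 5$, that an element of $\IO(F)$ has centraliser $\Zp$ in $\IO(F)$ as soon as it acts on $F'/F''(F')^p$ differently from every inner automorphism. We know of no earlier proofs of these statements.

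They fall short of an answer to the question in \cite{RZ}. They exclude the subgroups just described, but they give no upper bound on the cohomological dimension, and we do not bound the rank of all abelian subgroups.

Section \ref{prelim} collects the background. In Section \ref{prym} we study the automorphisms which act trivially on certain Prym modules, of the kind used for abstract free groups by Grunewald and Lubotzky \cite{GL}. The closest earlier result is McCool's theorem \cite{McC} that the outer automorphism group of the abstract free group of rank $3$ is virtually residually torsion-free nilpotent. We share with it the idea of filtering a group by its order of vanishing at a point of a family of representations, though our family is a line of characters rather than a variety of $\SL_2$-characters. The results on lifting $\SL_n(\Zp)$ follow in Section \ref{split}.

The rest of the paper is about rank $2$. Section \ref{units} deals with the power series by which an automorphism acts on $F'/F''$; these go back to Ihara \cite{Ihara}, and see also \cite{CD}. In Section \ref{triang} we apply the classical method of linearising commuting maps simultaneously to a space of triangular representations. Two independent commuting automorphisms would have an integral common fixed point there, whereas the $p$th symmetric power of a two-dimensional representation forces a denominator $p!$. In spirit this is an obstruction of the same kind as Carlsson's counterexample \cite{Carl} to Steenrod's problem. Centralisers are determined in Section \ref{cent}.

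\section{Free Pro-\texorpdfstring{$p$}{p} Groups and their Automorphisms}
\label{prelim}

See \cite{RZ} for background on profinite groups and \cite{DDMS} for $p$-adic analytic groups. Subgroups are closed and homomorphisms continuous unless we say otherwise. We put $[a,b]=aba^{-1}b^{-1}$, and write $\gamma_k$ for the terms of the lower central series. Throughout, $\zeta$ is a primitive $p$th root of unity and $F$ is a free pro-$p$ group of finite rank $n \geq 2$. We write $\IA(F)$ for the kernel of $\Aut(F) \rightarrow \GL_n(\Zp)$, and $\IO(F)=\IA(F)/\Inn(F)$.

We use two standard facts about a free pro-$p$ group $N$ on $x_1,\ldots,x_d$. First, if $L \unlhd N$ and $G=N/L$, there is an exact sequence of $\Zp \llbracket G \rrbracket$-modules
\begin{equation}
\label{fox}
0 \rightarrow L^{\ab} \rightarrow \Zp \llbracket G \rrbracket^d \xrightarrow{(x_i-1)} \Zp \llbracket G \rrbracket \rightarrow \Zp \rightarrow 0,
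\end{equation}
where the first map is given by Fox derivatives; see \cite[Section 5.6]{NSW}. Second, $\bigoplus_k \gamma_k(N)/\gamma_{k+1}(N)$ is the free Lie algebra over $\Zp$ on $N^{\ab}$, and its $k$th term is a direct summand of the $\Zp$-module $(N^{\ab})^{\otimes k}$; see \cite[Part I, Chapter IV]{Serre} and pass to pro-$p$ completions.

Call a profinite group \emph{totally indicable} if each of its non-trivial subgroups maps onto $\Zp$. The property clearly passes to subgroups and extensions, and free pro-$p$ groups have it.

\begin{lem}
\label{chain}
Suppose $G=G_1 \geq G_2 \geq \cdots$ is a chain of normal subgroups with trivial intersection, and each $G_k/G_{k+1}$ is a torsion-free abelian pro-$p$ group. Then $G$ is totally indicable.
\end{lem}
\begin{proof}
Given $1 \neq H \leq G$, take the largest $k$ with $H \leq G_k$. The image of $H$ in $G_k/G_{k+1}$ is a non-trivial torsion-free abelian pro-$p$ group, so it is a product of copies of $\Zp$.
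\end{proof}

The next lemma is the pro-$p$ form of a result of Bass and Lubotzky \cite{BL}.

\begin{lem}
\label{IO}
$\IO(F)$ is totally indicable. In particular it is torsion-free.
\end{lem}
\begin{proof}
Write $\mathfrak{l}_k=\gamma_k(F)/\gamma_{k+1}(F)$, and let $A_k$ be the group of automorphisms acting trivially on $F/\gamma_{k+1}(F)$, so that $A_1=\IA(F)$. The map sending $\varphi$ to $w \mapsto \varphi(w)w^{-1}$ embeds $A_k/A_{k+1}$ in $\Hom(\mathfrak{l}_1,\mathfrak{l}_{k+1})$. A free Lie algebra of rank at least $2$ over $\Fp$ has trivial centre, so $\operatorname{ad}: \mathfrak{l}_k \rightarrow \Hom(\mathfrak{l}_1,\mathfrak{l}_{k+1})$ is injective modulo $p$. Hence it is injective with torsion-free cokernel, and conjugation by $w$ lies in $A_k$ exactly when $w \in \gamma_k(F)$. Therefore $A_k\Inn(F)/A_{k+1}\Inn(F)$ embeds in this cokernel. Finally $\bigcap_k A_k\Inn(F)=\Inn(F)$ by compactness, so Lemma \ref{chain} applies.
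\end{proof}

\section{Prym Modules}
\label{prym}

Fix a basis $x,y,z_3,\ldots,z_n$ of $F$. Let $D$ be the kernel of the map $F \rightarrow P=(\mathbb{Z}/p)^2$ which sends $x,y$ to the standard basis and kills the $z_j$. The \emph{Prym module} is
$$V=\ker(D^{\ab} \rightarrow F^{\ab}).$$
By (\ref{fox}), $D^{\ab} \otimes \Qp \cong \Qp \oplus \Qp[P]^{n-1}$, and its $P$-invariant part maps isomorphically onto $F^{\ab} \otimes \Qp$. So
\begin{equation}
\label{decomp}
V \otimes \Qp(\zeta)=\bigoplus_{\chi \neq 1} V_\chi, \qquad \dim V_\chi=n-1,
\end{equation}
where $\chi$ runs over the non-trivial characters of $P$.

Let $\Gamma$ be the group of automorphisms of $F$ which act trivially on $F^{\ab}/2pF^{\ab}$. This is an open pro-$p$ subgroup of $\Aut(F)$. It preserves $D$ and acts trivially on $P$, so it acts on each $V_\chi$. Write $\Gamma_V$ for the kernel of its action on $V$, and $\Inn(D)$ for the group of conjugations of $F$ by elements of $D$. Since $P$ acts faithfully on $V$, we have $\Gamma_V \cap \Inn(F)=\Inn(D)$.

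We will construct a one-parameter family of representations of $\Gamma_V$ which is trivial at one point and contains the action on $F^{\ab}$ at another.

Let $N$ be the kernel of the map $F \rightarrow \mathbb{Z}/p$ which sends $x$ to $1$ and kills the other generators. It is preserved by $\Gamma$, and is free on
$$x^p, \qquad y_i=x^iyx^{-i}, \qquad z_{j,i}=x^iz_jx^{-i} \qquad (0 \leq i<p).$$
Define $\lambda: N \rightarrow \Zp$ by killing $x^p$ and the $z_{j,i}$, and putting
$$\lambda(y_0)=1-p, \qquad \lambda(y_i)=1 \quad (0<i<p).$$
As $\lambda(y_i) \equiv 1 \pmod p$ for every $i$, we have $D=\lambda^{-1}(p\Zp)$. On the other hand $\lambda$ kills the elements
\begin{equation}
\label{norms}
x^p, \qquad y_0 \cdots y_{p-1}, \qquad z_{j,0} \cdots z_{j,p-1}.
\end{equation}

\begin{lem}
\label{fixlambda}
If $\varphi \in \Gamma_V$, then $\lambda \circ \varphi=\lambda$ on $N$.
\end{lem}
\begin{proof}
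We have $N^{\ab} \otimes \Qp=W_0 \oplus W_1$, where $W_0$ is the space of $F/N$-invariants and $W_1$ is the kernel of the map to $F^{\ab} \otimes \Qp$. Both summands are preserved by $\varphi$. The first is spanned by the elements (\ref{norms}), so $\lambda$ vanishes on it. The map $D^{\ab} \otimes \Qp \rightarrow N^{\ab} \otimes \Qp$ is onto, so $W_1$ is the image of $V \otimes \Qp$, and $\varphi$ acts trivially on it.
\end{proof}

Put $L=\ker\lambda$ and $M=L^{\ab}$. Write $\Omega=\Zp \llbracket N/L \rrbracket=\Zp \llbracket \tau-1 \rrbracket$, where $\tau$ is the generator of $N/L$ with $\lambda(\tau)=1$, and let
$$\Phi=1+\tau+\cdots+\tau^{p-1}.$$
We can choose a basis of $N$ with one element mapping to $\tau$ and all the others in $L$. Then (\ref{fox}) shows that $M$ is a free $\Omega$-module of finite rank. By Lemma \ref{fixlambda}, $\Gamma_V$ acts $\Omega$-linearly on $M$. Since $N/L$ and $D/L$ are isomorphic to $\Zp$, the five-term exact sequence in homology gives $\Gamma_V$-equivariant identifications
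\begin{equation}
\label{special}
M/(\tau-1)M=\ker(\lambda|_{N^{\ab}}), \qquad M/(\tau^p-1)M=\ker(\lambda|_{D^{\ab}}).
\end{equation}

\begin{lem}
\label{modPhi}
$\Gamma_V$ acts trivially on $M/\Phi M$.
\end{lem}
\begin{proof}
The image of $(\tau-1)M$ in $D^{\ab}$ consists of classes of commutators of elements of $F$, so it lies in $V$. For $\varphi \in \Gamma_V$, (\ref{special}) therefore gives
$$(\tau-1)(\varphi-1)M \subseteq (\tau^p-1)M=(\tau-1)\Phi M.$$
As $M$ is free, we may cancel $\tau-1$.
\end{proof}

\begin{prop}
\label{prymker}
The image $\Gamma_V/\Inn(D)$ of $\Gamma_V$ in $\Out(F)$ is totally indicable.
\end{prop}
\begin{proof}
Let $\Gamma_V$ act on the free $\Omega$-module $\End_\Omega(M)$ by conjugation, and let $r$ be the rank of this module. The kernel $\Gamma_0$ of the action consists of the elements which act on $M$ as scalars, and it contains $\Inn(D)$. By Lemma \ref{modPhi}, $\Gamma_V/\Gamma_0$ embeds in the kernel of $\GL_r(\Omega) \rightarrow \GL_r(\Omega/\Phi)$. Filter this kernel by the congruence subgroups modulo $\Phi^k$. They have trivial intersection, and each successive quotient is the additive group of $r \times r$ matrices over $\Omega/\Phi \cong \Zp[\zeta]$. So $\Gamma_V/\Gamma_0$ is totally indicable, by Lemma \ref{chain}.

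By (\ref{special}), an element of $\Gamma_0$ acts on $\ker(\lambda|_{N^{\ab}})$ as a scalar $c \in \Zp^\times$. This module contains the elements (\ref{norms}), whose images span $pF^{\ab}$. So the element acts as $c$ on $F^{\ab}$ too, and $c \in 1+2p\Zp$ by the definition of $\Gamma$. Hence $\Gamma_0/(\Gamma_0 \cap \IA(F))$ embeds in $1+2p\Zp \cong \Zp$.

Lastly, $(\Gamma_0 \cap \IA(F))/\Inn(D)$ embeds in $\IO(F)$, which is totally indicable by Lemma \ref{IO}. The result follows by taking extensions.
\end{proof}

\section{Virtual Splittings}
\label{split}

We can now use the fact that the spaces $V_\chi$ have smaller dimension than $F^{\ab}$.

\begin{thm}
\label{rigid}
Suppose $Q \leq \Out(F)$, and that for every open subgroup $U$ of $Q$
\begin{enumerate}[(i)]
\item $U$ does not map onto $\Zp$;
\item every homomorphism $U \rightarrow \GL_{n-1}(\Qp(\zeta))$ has finite image.
\end{enumerate}
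Then $Q$ is finite.
\end{thm}
\begin{proof}
The profinite group $\Gamma/\Inn(D)$ maps onto an open subgroup of $\Out(F)$, with finite kernel $P$. So it has an open subgroup which maps isomorphically onto an open subgroup of $\Out(F)$. Hence some open $U \leq Q$ can be regarded as a subgroup of $\Gamma/\Inn(D)$, and then it acts on each $V_\chi$. By (\ref{decomp}) and (ii), after shrinking $U$ we may assume that all these actions are trivial, so that $U \leq \Gamma_V/\Inn(D)$. Now $U=1$ by Proposition \ref{prymker} and (i).
\end{proof}

\begin{thm}
\label{nosplit}
Let $H$ be an open subgroup of $\SL_n(\Zp)$. Then every homomorphism $H \rightarrow \Out(F)$ has finite image. In particular, neither $\Aut(F) \rightarrow \GL_n(\Zp)$ nor $\Out(F) \rightarrow \GL_n(\Zp)$ splits over $H$.
\end{thm}
\begin{proof}
We check the hypotheses of Theorem \ref{rigid} for the open subgroups of $H$; they pass to quotients. Continuous homomorphisms of $p$-adic analytic groups are analytic \cite[Chapter 9]{DDMS}. The Lie algebra $\mathfrak{sl}_n(\Qp)$ is perfect, which gives (i). A homomorphism $\mathfrak{sl}_n(\Qp) \rightarrow \mathfrak{gl}_{n-1}(\Qp(\zeta))$ extends linearly to the simple Lie algebra $\mathfrak{sl}_n(\Qp(\zeta))$, and is zero because $n^2-1>(n-1)^2$. This gives (ii).
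\end{proof}

The same proof applies to any compact $p$-adic analytic group whose Lie algebra is semisimple and has no non-trivial representation of dimension less than $n$ over $\Qp(\zeta)$. An example is an open subgroup of $\operatorname{Sp}_n(\Zp)$, for $n$ even.

\begin{rem}
Theorem \ref{nosplit} cannot be detected in any one nilpotent quotient. The group $\Aut(F/\gamma_c(F))$ is a compact open subgroup of the automorphism group of a free nilpotent Lie algebra over $\Qp$. The latter is a split extension of a unipotent group by $\GL_n(\Qp)$. So $\Aut(F/\gamma_c(F)) \rightarrow \GL_n(\Zp)$ splits over some open subgroup, depending on $c$.
\end{rem}

\begin{cor}
Let $\hat{F}_n$ be the free profinite group of rank $n \geq 2$. Then $\Out(\hat{F}_n) \rightarrow \GL_n(\hat{\mathbb{Z}})$ does not split over any open subgroup of $\SL_n(\hat{\mathbb{Z}})$.
\end{cor}
\begin{proof}
Restrict a splitting to the factor $\SL_n(\Zp)$, and compose with the map to $\Out(F)$, where $F$ is the maximal pro-$p$ quotient of $\hat{F}_n$. This contradicts Theorem \ref{nosplit}.
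\end{proof}

In rank $2$ the spaces $V_\chi$ are lines, and we can say more.

\begin{thm}
\label{ranktwo}
Suppose $n=2$. Then $\Out(F)$ and $\Aut(F)$ have totally indicable open subgroups.
\end{thm}
\begin{proof}
By (\ref{decomp}), $\Gamma/\Gamma_V$ embeds in a finite product of copies of $\Zp[\zeta]^\times$. So it is abelian and has a torsion-free open subgroup. Let $\Gamma_1$ be the preimage of this subgroup in $\Gamma$. As $\Inn(F)$ acts on $V$ through a faithful action of the finite group $P$, we have $\Gamma_1 \cap \Inn(F)=\Inn(D)$. Thus $\Gamma_1/\Inn(D)$ is an open subgroup of $\Out(F)$. It is totally indicable because $\Gamma_1/\Gamma_V$ and $\Gamma_V/\Inn(D)$ are. Since $\Inn(D) \cong D$ is free, $\Gamma_1$ is totally indicable as well.
\end{proof}

\begin{cor}
Suppose $n=2$.
\begin{enumerate}[(i)]
\item Every $p$-adic analytic subgroup of $\Out(F)$ is virtually soluble.
\item As an abstract group, $\Out(F)$ is virtually locally indicable. In particular, every abstract homomorphism to it from a discrete group with Kazhdan's property (T) has finite image.
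\end{enumerate}
\end{cor}
\begin{proof}
If the Lie algebra of an analytic subgroup is not soluble, a Levi subalgebra gives an infinite subgroup with no open subgroup mapping onto $\Zp$. This contradicts Theorem \ref{ranktwo}, and proves (i). For (ii), a non-trivial finitely generated abstract subgroup of a totally indicable group has non-zero image under a map from its closure onto $\Zp$, so it maps onto $\mathbb{Z}$. Finite index subgroups of a group with property (T) are finitely generated and have finite abelianisation.
\end{proof}

\section{Power Series}
\label{units}

From now on $p \geq 5$ and $F$ is free on $x,y$. Write $s,t$ for the images of $x,y$ in $F^{\ab}$, and
$$\Lambda=\Zp \llbracket F^{\ab} \rrbracket=\Zp \llbracket s-1,t-1 \rrbracket, \qquad I=(s-1,t-1).$$
We regard $F^{\ab}$ as a subgroup of the abelian pro-$p$ group $1+I$. A bar denotes reduction modulo $p$, and we also regard $F^{\ab}$ as a subgroup of $\bar{\Lambda}^\times$.

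By (\ref{fox}), $F'/F''$ is the free $\Lambda$-module on $[x,y]$. So each $\varphi \in \IA(F)$ acts on it as multiplication by a unit $g_\varphi$, and $g_\varphi \in 1+I$ because $\varphi$ is trivial on $\gamma_2(F)/\gamma_3(F)$. Conjugation by $w$ gives the image of $w$ in $F^{\ab}$. We obtain a homomorphism
\begin{equation}
\label{det}
\IO(F) \rightarrow (1+I)/F^{\ab}.
\end{equation}
Say that $\varphi$, or its class in $\IO(F)$, is \emph{regular} if $\bar{g}_\varphi \notin F^{\ab}$.

If $w \in F'$ has class $h[x,y]$, the automorphism $x \mapsto x$, $y \mapsto wy$ has $g_\varphi=1+(s-1)h$. Thus the image of (\ref{det}) has infinite rank, even after reduction modulo $p$. The elements which are not regular therefore form a normal subgroup of infinite index in $\IO(F)$, and in particular a set of Haar measure zero.

Let $R_k$ be the completed tensor product of $k$ copies of $\Lambda$. It is a power series ring over $\Zp$ in the $2k$ variables $s_i-1$, $t_i-1$, and so a unique factorisation domain. Let $u_i: F \rightarrow R_k^\times$ be the character $x \mapsto s_i$, $y \mapsto t_i$, and let $u: F \rightarrow \Lambda^\times$ be the tautological character. For $h \in \Lambda$ and a character $v$ of $F$, write $h(v)$ for the image of $h$ under the ring homomorphism induced by $v$. Finally, for $h \in 1+I$ put
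$$\omega(h)=(\omega_1(h),\omega_2(h))=\left(\frac{s}{h}\frac{\partial h}{\partial s},\frac{t}{h}\frac{\partial h}{\partial t}\right) \in \Lambda^2.$$
This is a continuous injective homomorphism with $\omega(s^at^b)=(a,b)$. So $\omega(h)$ is constant if and only if $h \in F^{\ab}$.

\begin{lem}
\label{nonres}
Suppose $f \in 1+I$ and $\bar{f} \notin F^{\ab}$. Then
\begin{enumerate}[(i)]
\item $f(u^k) \not\equiv f^k \pmod p$ for $2 \leq k \leq p-1$;
\item $f(u^p) \neq f^p$;
\item $f(u_1 \cdots u_k) \not\equiv f(u_1) \cdots f(u_k) \pmod p$ for all $k \geq 2$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We first show that an element $a \in \bar{\Lambda}$ with $a(u^k)=a$ is constant. The integer $k$ generates an open subgroup of $\Zp^\times$, so for large $m$ the element $a$ is invariant under the action of $1+p^m\Zp$ on $F^{\ab}$. Consider the image of $a$ in the group ring of $F^{\ab}/p^mF^{\ab}$. Its coefficient at an element $v \neq 0$ is the sum of the coefficients at the preimages of $v$ in $F^{\ab}/p^{2m}F^{\ab}$. The group $1+p^m\Zp$ permutes these preimages without fixed points, so in orbits of length divisible by $p$. Hence the sum is $0$, and $a$ is constant.

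Now suppose $\bar{f}(u^k)=\bar{f}^k$. Taking logarithmic derivatives and cancelling $k$ shows that both coordinates of $\omega(\bar{f})$ are invariant, and so constant. The elements of $\bar{\Lambda}$ with zero derivatives are the $p$th powers, so $\bar{f} \in F^{\ab}h^p$ for some $h \in 1+\bar{I}$. Since $\bar{\Lambda}$ is reduced, $h$ satisfies the same equation as $\bar{f}$. By induction $\bar{f} \in F^{\ab}(1+\bar{I})^{p^m}$ for all $m$, so $\bar{f} \in F^{\ab}$, a contradiction.

(ii) If $f(u^p)=f^p$, then $\omega(f)(u^p)=\omega(f)$. Iterating and taking the limit gives $\omega(f)=\omega(f)(1)$, so $f \in F^{\ab}$.

(iii) Put $u_1=u_2=u$ and the other $u_i$ equal to $1$, and use (i).
\end{proof}

For $h \in 1+I$ define
$$\delta(h)=\frac{h(u_1 \cdots u_p)}{h(u_1) \cdots h(u_p)}-1 \in R_p.$$
Call $f,g \in 1+I$ \emph{independent} if $f^ag^b \notin F^{\ab}$ for all $(a,b) \neq (0,0)$ in $\Zp^2$.

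\begin{lem}
\label{coprime}
Suppose $f,g$ are independent and $\bar{f} \notin F^{\ab}$. Then $\delta(f)$ is non-zero and coprime to $\delta(g)$ in $R_p$.
\end{lem}
\begin{proof}
By Lemma \ref{nonres}(iii), $p$ does not divide $\delta(f)$. Suppose $\pi$ is a prime element dividing $\delta(f)$ and $\delta(g)$. We will show that $\pi$ is an associate of $p$.

Modulo $\pi$, the gradients of $\delta(f)$ and $\delta(g)$ are both multiples of the gradient of $\pi$. Computing them with the derivations $s_k\partial/\partial s_k$ and $t_k\partial/\partial t_k$, we find that the $2 \times 2p$ matrix
$$\bigl(\omega_i(h)(u_1 \cdots u_p)-\omega_i(h)(u_k)\bigr),$$
with rows indexed by $h \in \{f,g\}$ and columns by $(i,k)$, has rank at most $1$ modulo $\pi$. Take distinct indices $k,l,m$. Subtracting columns shows that $\pi$ divides
$$E_{ij}(k,l,m)=\det \begin{pmatrix} \omega_i(f)(u_k)-\omega_i(f)(u_m) & \omega_j(f)(u_l)-\omega_j(f)(u_m) \\ \omega_i(g)(u_k)-\omega_i(g)(u_m) & \omega_j(g)(u_l)-\omega_j(g)(u_m) \end{pmatrix}$$
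for all $i,j \in \{1,2\}$.

These determinants are not all zero. Indeed, $A=\omega(f)-\omega(f)(1)$ and $B=\omega(g)-\omega(g)(1)$ are linearly independent over $\Zp$, because $f$ and $g$ are independent. On putting $u_m=1$, the determinant becomes $A_i(u_k)B_j(u_l)-B_i(u_k)A_j(u_l)$. Choose $i$ with $A_i \neq 0$. If this expression vanished for both $j$, then comparing coefficients of a monomial occurring in $A_i(u_k)$ would give a linear relation between $A$ and $B$.

Fix $r \leq p$. Since $p \geq 4$, we can choose $k,l,m$ all different from $r$. So $\pi$ divides a non-zero element of the power series subring in which $s_r-1$ and $t_r-1$ are omitted. Primes of this subring stay prime in $R_p$, so $\pi$ is an associate of one of them. Therefore the substitution $s_r=t_r=1$ sends $\pi$ to an associate of $\pi$. Making these substitutions for $r=1,\ldots,p$ in turn, we see that $\pi$ is an associate of its constant term, and hence of $p$.
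\end{proof}

\section{Triangular Representations}
\label{triang}

Write $R=R_p$. We use matrices with rows and columns indexed by $0,\ldots,p$, and the characters
$$\chi_i=u_{i+1} \cdots u_p, \qquad u_{ij}=\chi_i\chi_j^{-1}=u_{i+1} \cdots u_j \quad (i<j).$$

Suppose $A,B$ are upper triangular matrices over a commutative $R$-algebra, with diagonals $(\chi_i(x))$ and $(\chi_i(y))$. We define an abstract representation $\rho_{A,B}$ of $F$ with $x \mapsto A$, $y \mapsto B$ as follows. First take the entries above the diagonal to be indeterminates over $R$, giving those in position $(i,j)$ the degree $e_i-e_j \in \mathbb{Z}^{p+1}$. Consider the upper triangular matrices whose $(i,j)$ entry is homogeneous of degree $e_i-e_j$ and whose diagonal entries are $1$ modulo the maximal ideal of $R$. Each of these homogeneous components is a finitely generated $R$-module, so the matrices form a pro-$p$ group. This defines $\rho_{A,B}$ in the universal case, and we specialise.

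The construction is compatible with change of ring, with precomposition by $\IA(F)$ and with conjugation by unipotent upper triangular matrices. Each of these is an equality of continuous homomorphisms in a universal case, where it can be checked on $x$ and $y$. By homogeneity it is compatible with conjugation by diagonal matrices too.

Let $\Delta: R \rightarrow \Lambda$ be the map sending each $u_i$ to $u$, and let $S$ be the localisation of $R$ at the prime ideal $\Delta^{-1}(p\Lambda)$. Thus $\Delta$ extends to a map $S \rightarrow \Lambda_{(p)}$. Each $u_{ij}(x)-1$ is a unit in $S$, since $s^{j-i} \neq 1$ in $\bar{\Lambda}$.

For a strictly upper triangular matrix $b$ over an $S$-algebra, let $\rho_b$ be the representation given by
$$x \mapsto \diag(\chi_i(x)), \qquad y \mapsto (1+b)\diag(\chi_i(y)).$$
The differences of the $\chi_i(x)$ are units, so any $A$ as above is diagonalised by a unique unipotent upper triangular matrix. Hence, for $\varphi \in \IA(F)$, the representation $\rho_b \circ \varphi$ is conjugate by such a matrix to $\rho_{\varphi^\ast(b)}$ for a unique $\varphi^\ast(b)$. The $(i,j)$ entry of $\varphi^\ast(b)$ is a polynomial over $S$ in the entries of $b$, homogeneous of degree $e_i-e_j$. In particular $\varphi^\ast$ commutes with conjugation by diagonal matrices. Also $(\varphi\psi)^\ast=\psi^\ast\varphi^\ast$, and conjugation by an element of $F'$ induces the identity.

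\begin{lem}
\label{linear}
We have $\varphi^\ast(b)_{ij}=g_\varphi(u_{ij})b_{ij}+q_{ij}$, where $q_{ij}$ is a polynomial in the entries $b_{kl}$ with $l-k<j-i$, and $q_{ij}=0$ if $j-i=1$.
\end{lem}
\begin{proof}
By homogeneity we need only find the coefficient of $b_{ij}$, and for this we may take $b$ to be the matrix unit $E_{ij}$. Then $\rho_b(w)=1+e(w)E_{ij}$ for $w \in F'$, where $e: F'/F'' \rightarrow R$ is $\Lambda$-linear through $u_{ij}$, and $e([x,y])=u_{ij}(x)-1$. The matrix which diagonalises $\rho_b(\varphi(x))$ has the form $1+cE_{ij}$, so it commutes with $\rho_b(F')$. Evaluating on $[x,y]$ gives
$$(u_{ij}(x)-1)\varphi^\ast(b)_{ij}=e(\varphi([x,y]))=g_\varphi(u_{ij})(u_{ij}(x)-1). \qedhere$$
\end{proof}

Define $\varphi^\natural(b)$ by dividing the $(i,j)$ entry of $\varphi^\ast(b)$ by $g_\varphi(u_{i+1}) \cdots g_\varphi(u_j)$. This is the composite of $\varphi^\ast$ with a diagonal conjugation. It leaves the superdiagonal entries unchanged, and
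\begin{equation}
\label{natural}
\varphi^\natural(b)_{ij}=(1+\delta_{ij})b_{ij}+q'_{ij}, \qquad \delta_{ij}=\frac{g_\varphi(u_{ij})}{g_\varphi(u_{i+1}) \cdots g_\varphi(u_j)}-1,
\end{equation}
where $q'_{ij}$ involves only entries nearer to the diagonal. Call $b$ \emph{normalised} if its superdiagonal entries are all $1$.

\begin{lem}
\label{factorial}
Suppose $\varphi$ is regular, and make the field of fractions of $\Lambda$ an $S$-algebra by means of $\Delta$. Over this field, $\varphi^\natural$ has exactly one normalised fixed point, and its $(0,p)$ entry is $1/p!$.
\end{lem}
\begin{proof}
By Lemma \ref{nonres}(i) and (ii), $\Delta(\delta_{ij}) \neq 0$ whenever $j-i \geq 2$. So (\ref{natural}) gives uniqueness, by induction on $j-i$.

For $\beta \in \Lambda$, let $\sigma_\beta$ be the representation
$$x \mapsto \begin{pmatrix} s & 0 \\ 0 & 1 \end{pmatrix}, \qquad y \mapsto \begin{pmatrix} t & \beta \\ 0 & 1 \end{pmatrix}.$$
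The calculation in Lemma \ref{linear} shows that $\sigma_\beta \circ \varphi$ is conjugate to $\sigma_{g_\varphi\beta}$ by a unipotent upper triangular matrix. Put $J=\sum_k E_{k-1,k}$. The map
$$\iota: \begin{pmatrix} a & \beta \\ 0 & 1 \end{pmatrix} \mapsto \exp(\beta J)\diag(a^p,\ldots,a,1)$$
is a homomorphism, namely the $p$th symmetric power in a suitable basis. For $\beta \in p\Lambda$, the composite $\iota \circ \sigma_\beta$ is a continuous representation over $\Lambda$, so it equals $\rho_b$ with $b=\exp(\beta J)-1$. Hence
$$\varphi^\ast(\exp(pJ)-1)=\exp(pg_\varphi J)-1.$$
Conjugating by a diagonal matrix, we get $\varphi^\ast(\exp(J)-1)=\exp(g_\varphi J)-1$. This says that $\exp(J)-1$ is fixed by $\varphi^\natural$. It is normalised, and its $(0,p)$ entry is $1/p!$.
\end{proof}

\begin{prop}
\label{dependent}
Suppose $\varphi,\psi \in \IA(F)$ commute modulo $\Inn(F)$, and $\varphi$ is regular. Then $g_\varphi$ and $g_\psi$ are not independent.
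\end{prop}
\begin{proof}
Suppose they are independent. The commutator of $\varphi$ and $\psi$ is inner and acts trivially on $F'/F''$, so it is conjugation by an element of $F'$. Therefore $\varphi^\ast$ and $\psi^\ast$ commute, and so do $\varphi^\natural$ and $\psi^\natural$.

By Lemma \ref{nonres}(i), $\delta_{ij}$ is a unit of $S$ for $2 \leq j-i \leq p-1$. Ignore the $(0,p)$ entry for the moment; the other entries of $\varphi^\natural(b)$ and $\psi^\natural(b)$ do not depend on it. Then (\ref{natural}) shows that $\varphi^\natural$ has a unique normalised fixed point over $S$. By uniqueness, $\psi^\natural$ fixes it too.

So both maps preserve the line of matrices which have these entries and an arbitrary $(0,p)$ entry $z$. They act on it by
$$z \mapsto (1+\delta(g_\varphi))z+e, \qquad z \mapsto (1+\delta(g_\psi))z+e'$$
for some $e,e' \in S$. Since they commute, $\delta(g_\varphi)e'=\delta(g_\psi)e$. By Lemma \ref{coprime}, $\delta(g_\varphi)$ is non-zero and coprime to $\delta(g_\psi)$ in the unique factorisation domain $S$, so it divides $e$. Taking $z=-e/\delta(g_\varphi)$ gives a normalised fixed point of $\varphi^\natural$ with all its entries in $S$.

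Now apply $\Delta$. Lemma \ref{factorial} gives $1/p!=\Delta(z) \in \Lambda_{(p)}$, a contradiction.
\end{proof}

\section{Centralisers}
\label{cent}

It remains to show that (\ref{det}) is injective on the centraliser of a regular element. Put $K=F'$ and $L_k=\gamma_k(K)/\gamma_{k+1}(K)$. The group $K$ is free pro-$p$, with $K^{\ab} \cong \Lambda$. Writing it as an inverse limit of free pro-$p$ groups of finite rank, we can identify $L_k$ with the closed span of the Lie elements in $R_k$. Here $h \in \Lambda$ acts as multiplication by $h(u_1 \cdots u_k)$, and $\varphi \in \IA(F)$ acts as multiplication by $g_\varphi(u_1) \cdots g_\varphi(u_k)$.

\begin{lem}
\label{cocycle}
Every continuous crossed homomorphism $d: F^{\ab} \rightarrow L_k$ is principal.
\end{lem}
\begin{proof}
Write $a=s_1 \cdots s_k-1$ and $b=t_1 \cdots t_k-1$. Then $a\,d(t)=b\,d(s)$. As $a$ and $b$ are coprime in $R_k$, there is $m \in R_k$ with $d(s)=am$ and $d(t)=bm$. We must show that $m \in L_k$.

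Let $\theta: R_k \rightarrow L_k$ be the left-normed bracketing map. It is an integral combination of permutations of the factors, so it commutes with multiplication by $a$. By the Dynkin--Specht--Wever theorem it acts on $L_k$ as multiplication by $k$. Since $R_k/L_k$ is $\Zp$-torsion-free, $L_k=\ker(\theta-k)$. Now $a(\theta-k)m=(\theta-k)d(s)=0$, and $R_k$ is a domain, so $m \in L_k$.
\end{proof}

\begin{prop}
\label{inject}
Suppose $\varphi,\psi \in \IA(F)$ commute modulo $\Inn(F)$, $\varphi$ is regular, and $g_\psi \in F^{\ab}$. Then $\psi$ is inner.
\end{prop}
\begin{proof}
Changing $\psi$ by an inner automorphism, we may assume $g_\psi=1$. We show by induction on $k$ that $\psi$ can be changed by a conjugation from $K$ so as to act trivially on $F/\gamma_k(K)$. Such a change does not affect $g_\psi$. As $\bigcap_k \gamma_k(K)=1$, the result will follow by compactness. The case $k=1$ is clear.

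Suppose $\psi$ acts trivially on $F/\gamma_k(K)$. Then $d(w)=\psi(w)w^{-1}$ defines a crossed homomorphism $F \rightarrow L_k$. Its restriction to $K$ is a $\Lambda$-linear map $K^{\ab} \rightarrow L_k$, determined by $r=d([x,y])$. We claim $r=0$. For $k=1$ this is because $r=g_\psi-1$.

For $k \geq 2$, the group $F/\gamma_k(K)$ has trivial centre. Indeed, a central element acts trivially on $K^{\ab}$ and so comes from $K$, while $x$ fixes no non-zero element of any $L_j$. Now $[\varphi,\psi]$ is inner and acts trivially on $F/\gamma_k(K)$, so it is conjugation by an element of $\gamma_k(K)$. Hence $\varphi$ and $\psi$ commute on $K/\gamma_{k+1}(K)$, which means that $d|_K$ commutes with $\varphi$. Evaluating on $[x,y]$ gives
$$g_\varphi(u_1 \cdots u_k)\,r=g_\varphi(u_1) \cdots g_\varphi(u_k)\,r,$$
so $r=0$ by Lemma \ref{nonres}(iii).

Thus $d$ factors through $F^{\ab}$, and it is principal by Lemma \ref{cocycle}. This says that $\psi$ agrees on $F/\gamma_{k+1}(K)$ with conjugation by an element of $\gamma_k(K)$, completing the induction.
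\end{proof}

\begin{thm}
\label{centraliser}
Let $p \geq 5$ and let $F$ be a free pro-$p$ group of rank $2$. The centraliser in $\IO(F)$ of a regular element is isomorphic to $\Zp$. In particular this holds for almost every element of $\IO(F)$.
\end{thm}
\begin{proof}
Let $C$ be the centraliser of the regular element $\varphi$. By Proposition \ref{inject}, (\ref{det}) is injective on $C$, so $C$ is abelian. It is torsion-free by Lemma \ref{IO}, and hence a product of copies of $\Zp$. By Proposition \ref{dependent}, every element of $C$ is linearly dependent on $\varphi \neq 1$ over $\Zp$, so there is exactly one copy.
\end{proof}

\begin{cor}
For $p$ and $F$ as in Theorem \ref{centraliser}, a nilpotent subgroup of $\IO(F)$ which contains a regular element is procyclic.
\end{cor}
\begin{proof}
Let $\varphi$ be a regular element of the subgroup, and let $\psi \neq 1$ be central in the subgroup. By Theorem \ref{centraliser}, $\psi^b=\varphi^a$ for some non-zero $a,b \in \Zp$. The group $(1+\bar{I})/F^{\ab}$ is torsion-free: if $h^p=s^ct^d$, taking logarithmic derivatives shows that $p$ divides $c$ and $d$, so $h \in F^{\ab}$. Therefore $\psi$ is regular too, and the subgroup lies in its procyclic centraliser.
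\end{proof}

Our argument uses regularity to make the elements $\delta_{ij}$ invertible, and it says nothing about abelian subgroups with no regular elements. If $\Aut(F)$ has finite virtual cohomological dimension, then the following question has a positive answer.

\begin{question}
Let $F$ be a free pro-$p$ group of finite rank. Is there a bound on the ranks of the abelian subgroups of $\Aut(F)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BELRVW} Y. Barnea, M. Ershov, A. Le Boudec, C. D. Reid, M. Vannacci and T. Weigel, \emph{On commensurators of free groups and free pro-$p$ groups}, arXiv:2507.04120.

\bibitem{BL} H. Bass and A. Lubotzky, \emph{Linear-central filtrations on groups}, Contemp. Math. 169 (1994), 45--98.

\bibitem{BW} M. R. Bridson and R. D. Wade, \emph{Actions of higher-rank lattices on free groups}, Compos. Math. 147 (2011), 1573--1580.

\bibitem{Carl} G. Carlsson, \emph{A counterexample to a conjecture of Steenrod}, Invent. Math. 64 (1981), 171--174.

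\bibitem{CD} W. Y. Chen and P. Deligne, \emph{Arithmetic monodromy actions on pro-metabelian fundamental groups of once-punctured elliptic curves}, arXiv:1710.05532.

\bibitem{CV} M. Culler and K. Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. 84 (1986), 91--119.

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic Pro-$p$ Groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{GL} F. Grunewald and A. Lubotzky, \emph{Linear representations of the automorphism group of a free group}, Geom. Funct. Anal. 18 (2009), 1564--1608.

\bibitem{Ihara} Y. Ihara, \emph{Profinite braid groups, Galois representations and complex multiplications}, Ann. of Math. 123 (1986), 43--106.

\bibitem{Koch} D. H. Kochloukova, \emph{Higher dimensional algebraic fiberings for pro-$p$ groups}, arXiv:2205.07418.

\bibitem{Lub} A. Lubotzky, \emph{Combinatorial group theory for pro-$p$ groups}, J. Pure Appl. Algebra 25 (1982), 311--325.

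\bibitem{McC} J. McCool, \emph{A faithful polynomial representation of $\Out F_3$}, Math. Proc. Cambridge Philos. Soc. 106 (1989), 207--213.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.

\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Profinite Groups}, 2nd ed., Springer, 2010.

\bibitem{Rom} V. A. Roman'kov, \emph{Infinite generation of automorphism groups of free pro-$p$ groups}, Siberian Math. J. 34 (1993), 727--732.

\bibitem{Serre} J.-P. Serre, \emph{Lie Algebras and Lie Groups}, Lecture Notes in Math. 1500, Springer, 1992.

\end{thebibliography}

\end{document}
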